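\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Ber}{\mathrm{B}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
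\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The signature of rigid-analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact complex manifold of even dimension, the number $\sum(-1)^bh^{a,b}$ is the signature, so it is bounded by the middle Betti number. We show that no such bound exists in $p$-adic geometry. For every prime $p$, we construct smooth proper rigid-analytic varieties with projective reduction, of a fixed dimension, whose Betti numbers in all even degrees stay bounded while the signature tends to infinity. In particular, there are smooth proper rigid-analytic varieties whose Hodge numbers are not those of any compact complex manifold, K\"ahler or not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}

Let $p$ be a prime, and let $K$ be a finite extension of $\breve\Qq_p=W(\overline\Ff_p)[1/p]$. For a smooth proper rigid-analytic variety $X$ over $K$, we put
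$$h^{a,b}(X):=\dim_KH^b(X,\Omega^a_X),\qquad \sigma(X):=\sum_{a,b}(-1)^b\,h^{a,b}(X),$$
and we call $\sigma(X)$ the \textit{signature} of $X$.

\subsection{Background and motivation}

Scholze proved that the Hodge--de Rham spectral sequence of any such $X$ degenerates, and that its $p$-adic \'etale cohomology has a Hodge--Tate decomposition, \cite{Sch}. Thus the $p$-adic Betti numbers are $b_i(X)=\sum_{a+b=i}h^{a,b}(X)$.

Following Li \cite{Li}, one says that $X$ has \textit{projective reduction} if some formal model of $X$ has projective special fibre. Hansen--Li \cite{HL} and Scholze \cite[Conjecture 2.4]{SchICM} proposed this as the analogue of the K\"ahler condition, and expected it to imply Hodge symmetry. Petrov \cite{Pet} showed that it does not. As Petrov--Zavyalov point out in \cite[\S 1]{PZ}, it remains to be understood which other cohomological properties of K\"ahler manifolds follow from projective reduction.

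Hodge symmetry also fails for many compact complex manifolds. The next statement, on the other hand, holds for all of them.

\begin{theorem}[Hodge, Hirzebruch \cite{Hir}, Atiyah--Singer \cite{AS}]\label{complex}
Let $M$ be a compact complex manifold of even dimension $n$. Then $\sum_{a,b}(-1)^bh^{a,b}(M)$ is the signature of the intersection form on $H^n(M,\mathbb R)$. Hence, by Fr\"olicher's inequality,
\begin{equation}\label{ineq}
\Big|\sum_{a,b}(-1)^b\,h^{a,b}(M)\Big|\le \sum_{a+b=n}h^{a,b}(M).
\end{equation}
\end{theorem}

A rigid-analytic variety has no real cohomology, but \eqref{ineq} makes sense for it. The inequality holds for algebraic varieties, by comparison with $\Cc$. This leads to the following instance of the problem above, for which we know no printed source.

\begin{question}\label{question}
Let $X$ be a smooth proper rigid-analytic variety of even dimension $n$. Is $|\sigma(X)|\le b_n(X)$, at least if $X$ has projective reduction? Failing that, is $|\sigma(X)|$ bounded by some function of $n$ and $b_n(X)$?
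\end{question}

\subsection{Unbounded signatures}

We answer both parts of Question \ref{question} in the negative, for every $p$. Define
\begin{equation}\label{defm}
m:=\begin{cases}8&\text{if }p=2,\\ \text{the largest power of $2$ dividing }p^2-1&\text{if $p$ is odd.}\end{cases}
\end{equation}

\begin{theorem}[cf. Theorem \ref{main}]\label{intromain}
Let $n\ge m/4+4$ be even. For a suitable $K$, there are connected smooth proper rigid-analytic varieties $X_1,X_2,\dots$ of dimension $n$ over $K$, with projective reduction, such that:
\begin{enumerate}[(i)]
\item for each prime $\ell$, including $\ell=p$, the $\ell$-adic Betti numbers of $X_k$ in even degrees are bounded independently of $k$;
\item $\sigma(X_k)=\lambda k+O(1)$ as $k\to\infty$, for a constant $\lambda\neq0$, whose sign can be prescribed.
\end{enumerate}
If $p=2$ or $p\equiv\pm3\pmod 8$, one can take $n=6$ and $\lambda=\pm2048$.
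\end{theorem}

\begin{cor}[cf. \S\ref{appl}]\label{introcor}
Let $n\ge m/4+4$ be even.
\begin{enumerate}[(i)]
\item There is a smooth proper rigid-analytic variety of dimension $n$, with projective reduction, whose Hodge numbers are not those of any compact complex manifold.
\item If a linear combination of the numbers $\chi(X,\Omega^a_X)$ is bounded on such varieties in terms of the even Betti numbers, then it vanishes identically.
\end{enumerate}
\end{cor}

\begin{rem}[Earlier work]
Kotschick \cite{Kot} determined which combinations of Chern numbers of complex projective varieties are bounded in terms of all the Betti numbers: they are the combinations of the $\chi(X,\Omega^a_X)$. In characteristic $p$, Szpiro \cite{Szp} found surfaces with fixed Betti numbers and unbounded signature, by pulling back a fibration along Frobenius. These do not bear on Question \ref{question}, since they are of general type, so that any formal lift would have algebraic generic fibre.
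\end{rem}

\subsection{Equivariant signatures}

The examples come from a failure of the equivariant version of Theorem \ref{complex}. Let a cyclic group $G$ of order $m$ act on a compact complex manifold. By \cite{AS}, the virtual representation $\sum(-1)^bH^b(\Omega^a)$ vanishes if the middle cohomology does. We construct a rigid-analytic $G$-variety $Z$ of odd dimension, with no cohomology at all in odd degrees, for which this virtual representation is nonzero (Theorem \ref{Z}).

We then let $X_k$ be a resolution of $(Z\times Y_k)/G$, where $Y_k$ is a projective threefold with large equivariant signature and bounded even cohomology. The large part of the cohomology of the quotient lies in odd degrees. The difficulty is that $G$ must have fixed points on $Y_k$, and resolving the resulting singularities creates even cohomology. We arrange that the fixed locus is a fixed number of rational ruled surfaces, and that only its normal bundle grows with $k$.

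Two ideas are due to Petrov \cite{Pet}: to use a formal abelian scheme with a group action that cannot exist over $\Cc$, and to twist it by a projective $G$-variety. Resolved quotients of products were used to control Hodge numbers by Schreieder \cite{Schr}. The computation on $Y_k$ follows Hirzebruch's treatment of ramified coverings \cite{HirRam}.

\begin{rem}[What is left open]
Our dimension depends on $p$. We do not know whether a single dimension works for all $p$, and we do not treat dimensions $2$ and $4$. On the positive side, \eqref{ineq} does hold for smooth projective reduction when the Newton and Hodge polygons agree (Proposition \ref{ordinary}).
\end{rem}

\subsection{Leitfaden of the paper}

General facts on cohomology, quotients and resolutions are gathered in \S\ref{prelim}. The variety $Z$ is built in \S\ref{secZ}, and the threefolds $Y_k$ in \S\ref{secY}. These two sections are independent of each other. They are combined in \S\ref{secmain} to prove Theorem \ref{intromain}, and the consequences are drawn in \S\ref{appl}.

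\subsection{Notation and conventions}

\begin{description}
\item[Ground field] We enlarge $K$ finitely many times without comment. We write $C$ for its completed algebraic closure, and $\mathscr G_K=\Gal(\overline K/K)$. With $m$ as in \eqref{defm}, we fix a primitive $m$-th root of unity $\zeta\in K$. Note that $8$ divides $m$.
\item[The group] $G=\langle\gamma\rangle$ is cyclic of order $m$. It acts on cohomology by pullback. For a $K[G]$-module $V$ and $j\in\Zz/m$, we write $V_j$ for the $\zeta^j$-eigenspace of $\gamma$.
\item[Cohomology] The letter $\ell$ denotes any prime, possibly $p$. For $X$ proper over $K$, we write $H^i(X,\Lambda)$ for the \'etale cohomology of $X_C$, and
$$\beta_\ell(X):=\sum_i\dim H^i(X,\Ff_\ell)\ \ge\ \sum_i\dim H^i(X,\Qq_\ell).$$
Projective varieties are identified with their analytifications.
\end{description}

\section{\textbf{Preliminaries}}\label{prelim}

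This section contains no new material. Its purpose is to state the tools in the form in which we use them.

\subsection{Quotients and resolutions}

\begin{lemma}\label{projred}
Projective varieties have projective reduction, and this property is preserved by products and blow-ups. If a finite group $\Gamma$ acts on a proper variety $X$ with projective reduction, then $X/\Gamma$ exists, is proper, and has projective reduction.
\end{lemma}

\begin{proof}
The claims on projective varieties and products are clear. For a blow-up, extend the ideal to a coherent ideal on a model and blow it up.

Let $\fr X$ be a model of $X$ with projective special fibre. Replacing $\fr X$ by the closure of $X$ under $x\mapsto(gx)_g$ in $\prod_{g\in\Gamma}\fr X$, we may assume that $\Gamma$ acts on $\fr X$. Every orbit lies in an affine open. So $\fr X/\Gamma$ exists and is a model of $X/\Gamma$, see \cite{Zav}. The scheme $\fr X_s/\Gamma$ is projective, and $\fr X_s/\Gamma\to(\fr X/\Gamma)_s$ is a finite universal homeomorphism. In characteristic $p$, a power of any line bundle descends along such a map, and an ample one descends to an ample one.
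\end{proof}

We use Temkin's desingularization \cite[Theorems 1.2.1 and 5.2.2]{Tem}. To each reduced noetherian quasi-excellent $\Qq$-scheme, and to each reduced quasi-compact rigid-analytic variety over $K$, it attaches a finite sequence of blow-ups with regular source. The sequence is an isomorphism over the regular locus, and it commutes with regular morphisms. We call it the \textit{canonical resolution}. Actions of finite groups and of algebraic tori lift to it.

\subsection{\'Etale cohomology}

For $X$ proper, the groups $H^i(X,\Zz/\ell^r)$ are finite, and for $X$ projective they agree with the algebraic ones, \cite{Hub}, \cite[Theorem 3.17]{SchSurv}. Proper base change holds for constant coefficients $\Zz/\ell^r$, also when $\ell=p$, \cite[Theorem 3.15]{BH}. In particular, the K\"unneth formula holds for proper varieties.

\begin{lemma}\label{etale}
All varieties below are proper over $K$.
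\begin{enumerate}[(i)]
\item For a quotient by a finite group, $H^i(X/\Gamma,\Qq_\ell)=H^i(X,\Qq_\ell)^\Gamma$.
\item Let $\pi:X\to\overline X$ be an isomorphism outside a closed subvariety $S\subset\overline X$, and let $E=\pi^{-1}(S)$. With coefficients in $\Qq_\ell$, there is a natural exact sequence
$$\cdots\to H^{i-1}(E)\to H^i(\overline X)\to H^i(X)\oplus H^i(S)\to H^i(E)\to\cdots.$$
So the kernel and the cokernel of $\pi^*$ on $H^i$ have dimension at most $\beta_\ell(S)+\beta_\ell(E)$.
\item Let $\Delta$ be a smooth projective variety whose geometric components are simply connected. Let $g:E\to\Delta$ be, locally on $\Delta$ for the analytic topology, a projection with fibre $E_0$. Then $\beta_\ell(E)\le\beta_\ell(E_0)\,\beta_\ell(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Zz/\ell^r$. In (i), the quotient map $q$ is finite and $(q_*\Lambda)^\Gamma=\Lambda$. Summing over $\Gamma$ shows that $H^i(X/\Gamma,\Lambda)\to H^i(X,\Lambda)^\Gamma$ has kernel and cokernel killed by $|\Gamma|$. In (ii), base change to $S$ gives a triangle $\Lambda_{\overline X}\to R\pi_*\Lambda_X\oplus\Lambda_S\to R\pi_*\Lambda_E$. In both cases, finiteness lets us pass to the limit over $r$.

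In (iii), base change shows that $R^ig_*\Ff_\ell$ is locally constant on $\Delta_C$, with stalk $H^i(E_0,\Ff_\ell)$. By GAGA it is algebraic, hence constant. The Leray spectral sequence gives the bound.
\end{proof}

\subsection{Signatures from Galois representations}

For a $p$-adic representation $V$ of $\mathscr G_K$, let $D^a(V):=(V\otimes_{\Qq_p}C(a))^{\mathscr G_K}$. Hodge--Tate representations are stable under subquotients and tensor products. On them, $\bigoplus_aD^a$ is an exact tensor functor which preserves dimensions. For $X$ smooth and proper, \cite[Corollary 1.8]{Sch} says that $H^i(X,\Qq_p)$ is Hodge--Tate, and that, functorially in $X$,
\begin{equation}\label{HT}
D^a\big(H^{a+b}(X,\Qq_p)\big)=H^b(X,\Omega^a_X).
\end{equation}
This lets us speak of signatures of quotients as well.

\begin{df}
Let $X$ be a proper $G$-variety whose $p$-adic cohomology is Hodge--Tate. For $j\in\Zz/m$, set
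$$s_j(X):=\sum_{a,b}(-1)^b\dim_KD^a\big(H^{a+b}(X,\Qq_p)\big)_j,\qquad \sigma(X):=\sum_js_j(X).$$
\end{df}

For $G$-varieties $X$ and $X'$, let $X*X'$ be the quotient of $X\times X'$ by the automorphism $(\gamma,\gamma^{-1})$. We let $\gamma$ act on it through $(\gamma,1)$. Suppose $X$ and $X'$ are smooth and proper with projective reduction. Then Lemma \ref{etale}(i) and the K\"unneth formula give
\begin{equation}\label{star}
s_j(X*X')=s_j(X)\,s_j(X').
\end{equation}

\section{\textbf{A variety without odd cohomology}}\label{secZ}

Here we prove the following theorem. It contains the only input that is specific to $p$-adic geometry.

\begin{theorem}\label{Z}
There is a connected smooth proper $G$-variety $Z$ of dimension $m/4+1$, with projective reduction, such that:
\begin{enumerate}[(i)]
\item $H^i(Z,\Qq_\ell)=0$ for all odd $i$ and all $\ell$;
\item the function $f(j):=s_j(Z)-s_{-j}(Z)$ on $\Zz/m$ vanishes for even $j$, and is not identically zero.
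\end{enumerate}
\end{theorem}

\subsection{A formal abelian scheme}

Let
$$\Phi:=\{j\text{ odd}:|j|<m/4\}\subset(\Zz/m)^\times.$$
Since $m/4$ is even, we have $\Phi=-\Phi$, and the complement of $\Phi$ in $(\Zz/m)^\times$ is $\Phi+m/2$. In particular $\Phi$ is not a CM type.

\begin{prop}[cf. \cite{Pet}]\label{A}
There is a formal abelian scheme $\cl A$ over $\cl O_K$ of relative dimension $m/4$, with an action of $G$ such that $\gamma^{m/2}=-1$, whose generic fibre $A$ has the following property. The eigenvalues of $\gamma$ are the $\zeta^j$ on $H^0(A,\Omega^1_A)$, and the $\zeta^{j+m/2}$ on $H^1(A,\cl O_A)$, for $j\in\Phi$.
\end{prop}

\begin{proof}
Let $R=\Zz[\gamma]/(\gamma^{m/2}+1)$, the ring of integers of the $m$-th cyclotomic field $N$. The embeddings $N\to K$ are $\gamma\mapsto\zeta^j$, for $j\in(\Zz/m)^\times$. For a prime $v\mid p$ of $N$, let $\Sigma_v\subset(\Zz/m)^\times$ be the set of embeddings inducing $v$. Call a subset of $(\Zz/m)^\times$ \textit{balanced} if it contains exactly half of each $\Sigma_v$.

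We claim that $\Phi$ is balanced, and that there is a balanced CM type $\Phi_0$. For $p=2$ there is only one $v$, and both claims are trivial. For $p$ odd, \eqref{defm} gives $p\equiv\pm1+m/2\pmod m$. So the sets $\Sigma_v$ are the pairs $\{j,\pm j+m/2\}$, and $\Phi$ is balanced. For $\Phi_0$ take $\{j:0<j<m/2\}$ if the sign is $+$, and $\{j:j\equiv1\bmod4\}$ if the sign is $-$.

Let $J$ be an abelian variety with complex multiplication by $R$, of type $\Phi_0$. We may assume that it is defined over $K$ and has good reduction $J_0$. By \cite[\S3.7]{CCO}, every subset of $\Sigma_v$ is the Lie type of a $p$-divisible group of height $[N_v:\Qq_p]$ with an action of $R_v$, over the ring of integers of a finite extension of $\Qq_p$. Taking the product over $v$, we get a $p$-divisible group $\cl H$ over $\cl O_K$ with an action of $R\otimes\Zz_p$, such that $\gamma$ has the eigenvalues $\zeta^j$, $j\in\Phi$, on $\Lie\cl H\otimes K$.

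As $\Phi$ and $\Phi_0$ are balanced, the $v$-components of $J_0[p^\infty]$ and of $\cl H_{\overline\Ff_p}$ have the same dimension. Over $\overline\Ff_p$, an isocrystal of rank one over $N_v\otimes_{\Qq_p}\breve\Qq_p$ is determined by its slope. Hence there is an $R$-linear isogeny $J_0[p^\infty]\to\cl H_{\overline\Ff_p}$. Let $A_0$ be the quotient of $J_0$ by its kernel. Then $R$ acts on $A_0$, and $A_0[p^\infty]\cong\cl H_{\overline\Ff_p}$. By the Serre--Tate theorem \cite[\S1]{Katz}, $\cl H$ defines a formal lift $\cl A$ of $A_0$ with its $R$-action.

The eigenvalues on $H^0(A,\Omega^1_A)$ are those on $\Lie\cl H\otimes K$. The characteristic polynomial of $\gamma$ on $H^1_{\mathrm{dR}}(A)\cong H^1_{\mathrm{cris}}(A_0)\otimes K$ has rational coefficients and degree $m/2$, so it is $t^{m/2}+1$. The remaining primitive $m$-th roots of unity therefore occur on $H^1(A,\cl O_A)$.
\end{proof}

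\begin{lemma}\label{sA}
We have $s_j(A)=s_{-j}(A)$ for all $j$, and $s_j(A)\neq0$ for some odd $j$.
\end{lemma}

\begin{proof}
Since $H^b(A,\Omega^a_A)=\bigwedge^aH^0(A,\Omega^1_A)\otimes\bigwedge^bH^1(A,\cl O_A)$, we have in $\Zz[t]/(t^m-1)$
\begin{equation}\label{genA}
\sum_js_j(A)\,t^j=\prod_{j\in\Phi}(1+t^j)(1-t^{j+m/2}).
\end{equation}
The symmetry follows from $\Phi=-\Phi$. Let $\omega=e^{2\pi i/m}\in\Cc$. The values of \eqref{genA} at $t=\omega$ and $t=-\omega$ are
$$\prod_{j\in\Phi}|1+\omega^j|^2\qquad\text{and}\qquad\prod_{j\in\Phi}|1-\omega^j|^2.$$
The first is larger, because $\operatorname{Re}\omega^j>0$ for $j\in\Phi$. So some odd power of $t$ occurs.
\end{proof}

\subsection{Removing the odd cohomology}

Let $F$ be the smooth projective curve $y^2=x(x^{m/2}-1)$, of genus $m/4$, with $\gamma(x,y)=(\zeta^2x,\zeta y)$. Then $\gamma^{m/2}$ is the hyperelliptic involution. The forms $x^i\,dx/y$, for $0\le i<m/4$, have the eigenvalues $\zeta^{2i+1}$. By Serre duality, for $0\le j<m$,
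\begin{equation}\label{sF}
s_j(F)=\begin{cases}0&j\text{ even},\\ 1&j\text{ odd},\ j<m/2,\\ -1&j\text{ odd},\ j>m/2.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Z}]
Let $Z$ be the canonical resolution of $\overline Z:=A*F$. It inherits the action of $G$, and it has projective reduction by Lemma \ref{projred}.

The element $\gamma^{m/2}$ acts by $(-1)^i$ on $H^i(F,\Qq_\ell)$. It does so on $H^i(A,\Qq_\ell)$ too, by comparison with the special fibre if $\ell\neq p$, and by \eqref{HT} if $\ell=p$. So $\overline Z$ has no odd cohomology, by Lemma \ref{etale}(i).

Every nontrivial subgroup of $G$ contains $\gamma^{m/2}$, which has finitely many fixed points on $A\times F$. Thus the singular locus of $\overline Z$ is finite, and we may assume that all these points are rational. Let $E\subset Z$ be its preimage. At each singular point, the completed local ring is that of $\Aa^d/H$ at the origin, where $d=\dim Z$ and $H\subset G$ acts diagonally. By functoriality of the resolution and Lemma \ref{toric} below, $E$ is a projective variety paved by affine spaces. Hence $E$ has no odd cohomology, and $H^{2r}(E,\Qq_p)$ is a sum of copies of $\Qq_p(-r)$.

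Lemma \ref{etale}(ii) now gives (i). It also gives $G$-equivariant exact sequences
$$0\to H^{2r}(\overline Z,\Qq_p)\to H^{2r}(Z,\Qq_p)\to H^{2r}(E,\Qq_p)\to0\qquad(r>0).$$
With \eqref{star}, we obtain
$$s_j(Z)=s_j(A)s_j(F)+e_j,\qquad e_j:=\sum_{r>0}(-1)^r\dim_K\big(H^{2r}(E,\Qq_p)\otimes K\big)_j.$$
As $E$ is algebraic, comparison with singular cohomology shows that the representation of $G$ on $H^{2r}(E,\Qq_p)$ is defined over $\Qq$. So $e_j=e_{-j}$. By Lemma \ref{sA} and \eqref{sF},
\begin{equation}\label{f}
f(j)=2\,s_j(A)\,s_j(F),
\end{equation}
and (ii) follows.
\end{proof}

It remains to justify the description of the exceptional fibres.

\begin{lemma}\label{toric}
Let $H$ be a finite group acting diagonally on $\Aa^d$, and let $\widetilde V\to V:=\Aa^d/H$ be the canonical resolution. Then the fibre over the origin is paved by affine spaces.
\end{lemma}

\begin{proof}
The variety $V$ is affine toric, and the action of its torus lifts to $\widetilde V$. So $\widetilde V$ is a smooth toric variety, projective over $V$. Choose a cocharacter which contracts $V$ to the origin as $t\to0$, and which is general enough to have finitely many fixed points on $\widetilde V$. A point of $\widetilde V$ has a limit as $t\to\infty$ if and only if it lies over the origin. The fibre is therefore the union of the corresponding Bia{\l}ynicki-Birula cells \cite{BB}. These are affine spaces because $\widetilde V$ is smooth, and they can be ordered into a paving because the fibre is projective.
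\end{proof}

\section{\textbf{Cyclic covers of threefolds}}\label{secY}

This section is purely algebraic. We write $\Ber_3(x)=x(x-\frac12)(x-1)$ for the third Bernoulli polynomial.

\begin{theorem}\label{Y}
Let $c\in(\Zz/m)^\times$. For each $k\ge1$, there is a connected smooth projective $G$-threefold $Y_k$ over $K$ with the following properties.
\begin{enumerate}[(i)]
\item The quotient $Y_k':=Y_k/G$ is smooth. There are a line bundle $L$ on $Y'_k$, and a section $s$ of $L^m$ with smooth zero divisor $\Delta_k$, such that $Y_k\to Y'_k$ is the cyclic cover $w^m=s$, with $\gamma^*w=\zeta^cw$.
\item $\Delta_k$ is a disjoint union of $m^3$ surfaces, each a $\Pp^1$-bundle over $\Pp^1$.
\item The even Betti numbers of $Y_k$ do not depend on $k$.
\item For $0\le r<m$, we have $s_{cr}(Y_k)=-\frac43\,m^5k\,\Ber_3(r/m)$.
\end{enumerate}
\end{theorem}

\subsection{The construction}

\begin{construction}\label{constr}
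Let $Q\subset\Pp^2$ be the curve $w^m=x^m-y^m$, with $\gamma$ multiplying $w$ by $\zeta^c$. The action is free outside the $m$ points where $w=0$. Let
$$M:=Q\times Q\times Q\times\Pp^1,$$
with $G$ acting diagonally on the first three factors. We write $w_i,x_i,y_i$ for the coordinates on the $i$-th factor. The action on $M$ is free outside $\Gamma:=\{w_1=w_2=w_3=0\}$, which is a disjoint union of $m^3$ copies of $\Pp^1$.

Consider the hypersurface
$$W_k:=\{w_1f_1+w_2f_2+w_3f_3=0\}\subset M.$$
Here $f_i$ is a general multihomogeneous form of degree $1$ in $(x_i,y_i)$, of degree $2$ in each of the other two pairs $(x_j,y_j)$, and of degree $k$ in the coordinates of $\Pp^1$. It is $G$-stable and contains $\Gamma$. We let $Y_k$ be the blow-up of $W_k$ along $\Gamma$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{Y}(i)--(iii)]
The sections $x_i,y_i$ have no common zero on $Q$. So the linear system in Construction \ref{constr} has base locus $\Gamma$, and $W_k$ is smooth outside $\Gamma$ by Bertini's theorem.

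On a component $\Pp^1$ of $\Gamma$, the $f_i$ restrict to three general binary forms of degree $k$. These have no common zero. As the $w_i$ are normal coordinates along $\Gamma$, the threefold $W_k$ is smooth there as well. The normal bundle $\cl N$ of this component in $W_k$ sits in an exact sequence
$$0\to\cl N\to\cl O^{\oplus3}\to\cl O(k)\to0.$$
Thus $\deg\cl N=-k$, and $\gamma^*$ acts on $\cl N^\vee$ by the scalar $\zeta^c$.

It follows that $G$ fixes the exceptional divisor $D\subset Y_k$ pointwise, acts on its conormal bundle through $\zeta^c$, and acts freely elsewhere. Hence $Y'_k$ is smooth, and $D$ maps isomorphically onto the branch divisor $\Delta_k$. This gives (ii).

Let $q:Y_k\to Y'_k$ be the quotient map, and put $L^{-1}:=(q_*\cl O)_c$. A local generator $w$ of $L^{-1}$ is an equation of $D$, and $1,w,\dots,w^{m-1}$ is a local basis of $q_*\cl O$. This gives (i).

Finally, $W_k$ is a smooth member of the ample system $|\cl O(2,2,2,k)|$. By the Lefschetz hyperplane theorem and duality, it is connected and $b_4(W_k)=b_2(W_k)=b_2(M)$. The blow-up adds $m^3$ to both numbers, which gives (iii).
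\end{proof}

\subsection{The equivariant signature}

\begin{proof}[Proof of Theorem \ref{Y}(iv)]
Let $\delta$ be the class of $\Delta_k$. Each component of $D$ has self-intersection $-\deg\cl N=k$, and $q^*\delta=mD$. Therefore
\begin{equation}\label{delta3}
\delta^3=m^2D^3=m^5k.
\end{equation}

For $r=0$, both sides of (iv) vanish, by Serre duality on the threefold $Y_k'$. For $0<r<m$, the usual description of differential forms on a cyclic cover, \cite[Lemma 3.16]{EV}, gives
$$(q_*\Omega^a_{Y_k})_{cr}=\Omega^a_{Y'_k}(\log\Delta_k)\otimes L^{-r}.$$
In $K$-theory, $[\Omega^1(\log\Delta_k)]=[\Omega^1]+[\cl O]-[\cl O(-\Delta_k)]$. Let $\xi_1,\xi_2,\xi_3$ be the Chern roots of the tangent bundle of $Y'_k$, and put $u=1-2r/m$. By Riemann--Roch,
\begin{align*}
s_{cr}(Y_k)&=\int_{Y'_k}\frac{2\,e^{-r\delta/m}}{1+e^{-\delta}}\prod_{i}\frac{\xi_i(1+e^{-\xi_i})}{1-e^{-\xi_i}}\\
&=\int_{Y'_k}\frac{e^{u\delta}}{\cosh\delta}\prod_i\frac{\xi_i}{\tanh\xi_i}
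=\Big(\frac{u^3}{6}-\frac u2\Big)\delta^3+\frac u3\,\delta\cdot p_1.
\end{align*}
Here $p_1=\sum\xi_i^2$, and the second equality comes from doubling all the variables.

The signature of $\Delta_k$ is $\frac13\,\delta\cdot(p_1-\delta^2)$. It vanishes by (ii), so $\delta\cdot p_1=\delta^3$. Hence
$$s_{cr}(Y_k)=\tfrac16(u^3-u)\,\delta^3=-\tfrac43\,\Ber_3(r/m)\,\delta^3,$$
and we conclude by \eqref{delta3}.
\end{proof}

\section{\textbf{Unbounded signatures}}\label{secmain}

Let $Z$ and $f$ be as in Theorem \ref{Z}. For $c\in(\Zz/m)^\times$, put
$$T(c):=\sum_{\substack{0<r<m\\ r\text{ odd}}}f(cr)\,\Ber_3(r/m).$$

\begin{theorem}\label{main}
Fix $c\in(\Zz/m)^\times$, let $Y_k$ be as in Theorem \ref{Y}, and let $X_k$ be the canonical resolution of $Z*Y_k$. Then $X_k$ is connected, smooth and proper of dimension $m/4+4$, with projective reduction. Moreover:
\begin{enumerate}[(i)]
\item for each $\ell$, the sum $\sum_i\dim H^{2i}(X_k,\Qq_\ell)$ is bounded independently of $k$;
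\item $\sigma(X_k)=-\frac23\,m^5\,T(c)\,k+O(1)$;
\item $T(-c)=-T(c)$, and $T(c)\neq0$ for some $c$.
\end{enumerate}
\end{theorem}

\subsection{The effect of the resolution}

Write $\overline X_k:=Z*Y_k$, and let $\pi:X_k\to\overline X_k$ be the resolution.

\begin{prop}\label{bounded}
For each $\ell$, the kernel and the cokernel of
$$\pi^*:H^*(\overline X_k,\Qq_\ell)\to H^*(X_k,\Qq_\ell)$$
have dimension bounded independently of $k$.
\end{prop}

\begin{proof}
Let $S\subset\overline X_k$ and $E\subset X_k$ be the preimages of $\Delta_k\subset Y_k'$. Since $G$ acts freely on $Y_k$ away from $\Delta_k$, the variety $\overline X_k$ is smooth outside $S$. So $\pi$ is an isomorphism there. By Lemma \ref{etale}(ii), it is enough to bound $\beta_\ell(S)$ and $\beta_\ell(E)$.

Let $\Dd$ be the closed unit disc with coordinate $w$, on which $\gamma$ acts by $\zeta^c$. Let $\Dd'=\Dd/G$ be the disc with coordinate $w^m$. Let $\cl V$ be the canonical resolution of $\overline{\cl V}:=Z*\Dd$. Both are proper over $\Dd'$. We write $E_0\subset\cl V$ and $S_0\subset\overline{\cl V}$ for the fibres over $0$. None of these depends on $k$.

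Cover $\Delta_k$ by affinoid opens $U\subset Y_k'$ on which $L$ is trivial, so that $s$ becomes a function. After shrinking $U$ to a tube around $U\cap\Delta_k$ and rescaling the trivialization, $s$ defines a smooth map $U\to\Dd'$. By Theorem \ref{Y}(i), we have $Y_k|_U=U\times_{\Dd'}\Dd$, and hence $\overline X_k|_U=U\times_{\Dd'}\overline{\cl V}$. The canonical resolution commutes with smooth maps, so $X_k|_U=U\times_{\Dd'}\cl V$.

Thus $S\to\Delta_k$ and $E\to\Delta_k$ are locally projections, with fibres $S_0$ and $E_0$. By Theorem \ref{Y}(ii), the components of $\Delta_k$ are simply connected, and $\beta_\ell(\Delta_k)=4m^3$. Lemma \ref{etale}(iii) gives
\[
\beta_\ell(S)+\beta_\ell(E)\le4m^3\big(\beta_\ell(S_0)+\beta_\ell(E_0)\big).\qedhere
\]
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Projective reduction follows from Lemma \ref{projred}.

Since $Z$ has no odd cohomology, $H^{\mathrm{even}}(\overline X_k,\Qq_\ell)$ is a subspace of
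$$H^{\mathrm{even}}(Z,\Qq_\ell)\otimes H^{\mathrm{even}}(Y_k,\Qq_\ell).$$
Its dimension is bounded by Theorem \ref{Y}(iii). Proposition \ref{bounded} then gives (i).

For $\ell=p$, the map $\pi^*$ is a map of Hodge--Tate representations. Applying the exact functor $\bigoplus_aD^a$ and Proposition \ref{bounded}, we find $\sigma(X_k)=\sigma(\overline X_k)+O(1)$. By Serre duality, $s_{-j}(Y_k)=-s_j(Y_k)$. So \eqref{star} and Theorem \ref{Y}(iv) give
$$\sigma(\overline X_k)=\sum_js_j(Z)\,s_j(Y_k)=\frac12\sum_jf(j)\,s_j(Y_k)=-\frac23\,m^5\,T(c)\,k.$$
In the last step we used that $f$ vanishes on even $j$. This is (ii).

For (iii), note that $f(-j)=-f(j)$, whence $T(-c)=-T(c)$. Since $f$ is a nonzero function on $(\Zz/m)^\times$, there is a Dirichlet character $\psi$ modulo $m$ with $\sum_j\overline\psi(j)f(j)\ne0$. Necessarily $\psi(-1)=-1$. We have
\begin{equation}\label{fourier}
\sum_c\overline\psi(c)\,T(c)=\Big(\sum_j\overline\psi(j)f(j)\Big)\Big(\sum_{0<r<m}\psi(r)\,\Ber_3(r/m)\Big).
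\end{equation}
The conductor of $\psi$ is a nontrivial power of $2$, so $\psi$ agrees on $\Zz$ with its primitive character. By \cite[Proposition 4.1 and Theorem 4.2]{Was}, the second factor in \eqref{fourier} equals $-3m^{-2}L(-2,\psi)$. For odd $\psi$, the functional equation makes $L(-2,\psi)$ a nonzero multiple of $L(3,\overline\psi)$. The latter is given by a convergent Euler product, so it is nonzero. Hence some $T(c)$ is nonzero.
\end{proof}

\begin{example}\label{m8}
Let $m=8$. Then $\Phi=\{1,7\}$, and \eqref{genA} reads
$$(2+t+t^7)(2-t^3-t^5)=4+2(t+t^7)-2(t^3+t^5)-(t^2+2t^4+t^6).$$
By \eqref{f}, the values of $f$ at $1,3,5,7$ are $4,-4,4,-4$. The values of $512\,\Ber_3(r/8)$ at the same points are $21,15,-15,-21$. So $T(\pm1)=\pm3/32$, and $\sigma(X_k)=\mp2048k+O(1)$ for $c=\pm1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{intromain}]
For $n=m/4+4$, combine Theorem \ref{main} and Example \ref{m8}. For larger even $n$, take the product with a projective space of even dimension. This preserves the signature, projective reduction, and the boundedness of the even Betti numbers.
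\end{proof}

\section{\textbf{Applications}}\label{appl}

\subsection{Hodge numbers}

\begin{proof}[Proof of Corollary \ref{introcor}]
By \eqref{HT}, we have $\sum_{a+b=n}h^{a,b}(X_k)=\dim H^n(X_k,\Qq_p)$, which is bounded. So the Hodge numbers of $X_k$ violate \eqref{ineq} for large $k$. With Theorem \ref{complex}, this proves (i).

For (ii), put $\chi_y(X)=\sum_a\chi(X,\Omega^a_X)\,y^a$, so that $\chi_1(X)=\sigma(X)$. By Serre duality, $\chi_y(X)$ lies in the space of polynomials $P$ with $y^nP(1/y)=P(y)$. This space has the basis
$$P_i=(1-y)^{2i}(1-y+y^2)^{n/2-i},\qquad 0\le i\le n/2.$$
Let $\varphi$ be a linear form on it such that $\varphi(\chi_y(X))$ is bounded in terms of the even Betti numbers of $X$.

Let $i\ge1$, and let $C_g$ be a curve of genus $g$. The product
$$C_g\times(\Pp^1)^{2i-1}\times(\Pp^2)^{n/2-i}$$
has $\chi_y=(1-g)P_i$, and its even Betti numbers do not depend on $g$. So $\varphi(P_i)=0$. It follows that $\varphi$ is a multiple of evaluation at $y=1$. By Theorem \ref{intromain}, $\varphi=0$.
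\end{proof}

\subsection{The ordinary case}

The abelian scheme in Proposition \ref{A} has supersingular reduction. The following observation shows that, for smooth projective reduction, a violation of \eqref{ineq} requires a gap between the Newton and Hodge polygons.

\begin{prop}\label{ordinary}
Let $X$ be the generic fibre of a smooth proper formal scheme over $\cl O_K$, of even relative dimension $n$, with projective special fibre $X_0$. Assume that, for all $a$ and $b$, the slope $a$ has multiplicity $h^{a,b}(X)$ in $H^{a+b}_{\mathrm{cris}}(X_0)[1/p]$. Then $X$ satisfies \eqref{ineq}.
\end{prop}

\begin{proof}
We repeat Hodge's argument, with slopes in place of types. By the hard Lefschetz theorem in crystalline cohomology \cite{KM}, the part of integral slope is a direct sum of strings $x,\eta x,\dots,\eta^{n-i}x$. Here $\eta$ is an ample class, and $x$ is primitive, of degree $i\le n$ and of some slope $a$. Such a string contributes $\sum_{r=0}^{n-i}(-1)^{i-a+r}$ to $\sigma(X)$. This is $0$ for odd $i$, and $\pm1$ for even $i$. For even $i$, the string also contributes $1$ to $\sum_{a+b=n}h^{a,b}(X)$.
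\end{proof}

\end{document}
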